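\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\Sb}{\bar{S}}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\sMC}{\mathcal{MC}}
\newcommand{\cLie}{\widehat{\mathsf{Lie}}_\infty}
\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{\bf Path lifting and the homotopy theory of\\ complete $L_\infty$-algebras}
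\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Rogers that complete $L_\infty$-algebras
and filtered $\infty$-morphisms form a category of fibrant objects, and that the
simplicial Maurer--Cartan functor is exact. A change of coordinates turns a
fibration into a projection, and an acyclic fibration into a product with a
contractible abelian algebra. Applied to the path lifting map of an arbitrary
fibration, this reduces the Kan condition to the fact that simplicial vector
spaces are Kan complexes. The proof does not solve the Maurer--Cartan equation by
iteration, and it uses no towers, curved algebras, or differential forms on horns.
The Goldman--Millson theorem of Dolgushev and Rogers and the Whitehead theorem are
obtained as consequences.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

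\section{Introduction}\label{sec:intro}

A deformation problem in characteristic zero is typically encoded by an
$L_\infty$-algebra $L$ with a complete filtration
$L=\cF_1L\supseteq\cF_2L\supseteq\cdots$. Its solutions are the Maurer--Cartan
elements of $L$. These are the vertices of a simplicial set $\sMC(L)$, which
V.~Hinich \cite{Hinich} and E.~Getzler \cite{Getzler09} built from polynomial
forms on simplices. The construction is a functor on the category $\cLie$ of
complete $L_\infty$-algebras and filtered $\infty$-morphisms.

V.~Dolgushev and C.~Rogers \cite{DR15}, extending a theorem of W.~Goldman and
J.~Millson \cite{GM}, showed that $\sMC$ turns filtered quasi-isomorphisms into
homotopy equivalences. Rogers \cite{Rogers} then proved that $\cLie$ is a category
of fibrant objects and that $\sMC$ is exact. The purpose of this note is to give a
simpler proof of all of these statements. The direct proofs in the literature
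construct Maurer--Cartan elements by successive approximation. We instead choose
coordinates in which the equations to be solved are linear.

\subsection{Main results}

The field $\kk$ has characteristic zero, and algebras are $\mathbb Z$-graded, with
no boundedness or finiteness assumptions. The linear term of a morphism
$\Phi\colon L\to M$ is a chain map, denoted $\tan\Phi$. Call $\Phi$ a
\df{weak equivalence} if $\tan\Phi\colon\cF_nL\to\cF_nM$ is a quasi-isomorphism for
every $n\geq1$, and a \df{fibration} if it is surjective for every $n\geq 1$. The
first statement is Theorem~1 of \cite{Rogers}, where it is attributed to
unpublished work of Getzler.

\begin{mainthm}\label{thm:cfo}
With these weak equivalences and fibrations, $\cLie$ is a category of fibrant
objects. It has the functorial path object $L\ct\Om_1$.
\end{mainthm}

The proof is in Sec.~\ref{sec:cfo-proof}. In Sec.~\ref{sec:MC} we prove Theorem~2
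of \cite{Rogers}.

\begin{mainthm}\label{thm:exact}
The functor $\sMC$ takes values in Kan complexes, and $\sMC\colon\cLie\to\Kan$ is
exact. In particular, it takes
\begin{enumerate}[nosep]
\item weak equivalences to homotopy equivalences;
\item fibrations to Kan fibrations, and acyclic fibrations to acyclic Kan
fibrations;
\item pullback squares along fibrations to pullback squares.
\end{enumerate}
\end{mainthm}

There are three steps. Let $\Phi\colon L\to M$ be a fibration, and put
$K=\ker\tan\Phi$.
\begin{enumerate}[label=(\alph*)]
\item By the formal inverse function theorem, $\Phi$ is the projection
$M\times K\to M$ in suitable coordinates. Pullbacks are then given by substitution.
\item If $\Phi$ is acyclic, the coordinate along $K$ can be taken to be a
coboundary. Then $L$ is the product of $M$ with the abelian algebra $K$. So
$\sMC(L)$ is the product of $\sMC(M)$ with a contractible simplicial vector space.
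\item For any $\Phi$, the map $L^I\to M^I\times_ML$, which sends a path to its
image and its initial point, is an \emph{acyclic} fibration. Contracting a horn
radially to its vertex turns a lifting problem for $\Phi$ into one for this map,
and (b) solves it.
\end{enumerate}
Apart from the standard constructions that define $\cLie$ and $\sMC$
(Sec.~\ref{sec:Linf}), we quote two results: Brown's factorization lemma, and
Moore's theorem that simplicial abelian groups are Kan complexes.

\subsection{Applications}

Step (b) also yields the Whitehead theorem, which is Theorem~3 of \cite{Rogers}.
It is proved in Sec.~\ref{sec:whitehead} and is not needed for
Theorem~\ref{thm:exact}.

\begin{mainthm}\label{thm:whitehead}
For each weak equivalence $\Phi\colon L\to M$ in $\cLie$ there is a weak
equivalence $\Psi\colon M\to L$ such that $\Psi\Phi\simeq\id_L$ and
$\Phi\Psi\simeq\id_M$. The homotopies can be realized in any given path objects
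for $L$ and $M$.
\end{mainthm}

We do not revisit the other applications in \cite{Rogers}, to homotopy pullbacks
and to obstruction theory.

\subsection{Related work}

Several ingredients of our proof are known. To our knowledge, what is new is the
deduction of Theorem~\ref{thm:exact} from the splitting (b) by means of the path
lifting argument (c).

\begin{itemize}[leftmargin=20pt]
\item The proof of Theorem~\ref{thm:exact} in \cite{Rogers} quotes \cite{DR15} for
weak equivalences and \cite[Prop.~4.7]{Getzler09} for strict surjections of
nilpotent algebras. It then lifts horns through the tower of quotients
$L/\cF_nL$. We use none of these three steps.

\item The simplest earlier proof that we know is Getzler's \cite{Getzler24}. It
also covers curved algebras, which we do not treat. Getzler constructs pullbacks
by a recursion on Taylor coefficients. He shows that acyclic fibrations are
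surjective on Maurer--Cartan elements by passing to a curved fiber, solving the
Kuranishi equation there by iteration, and checking by a second fixed point
argument that the solution is flat. Following the pattern of
\cite[Sec.~2.1]{Hinich}, he applies this to algebras of forms on horns and on
boundaries of simplices, which requires the extension lemma for polynomial forms.
Below, the recursion is replaced by formula \eqref{eq:QP}, and the fixed point
arguments by formula \eqref{eq:coboundary}. Forms on horns and boundaries do not
occur, and the Poincar\'e lemma is needed only in one variable. Like Getzler, we
pass from acyclic fibrations to weak equivalences by Brown's lemma.

\item The splitting of acyclic fibrations (Prop.~\ref{prop:split}) is due to
Rogers \cite[Sec.~6.2]{Rogers}, who uses it for the Whitehead theorem but not for
exactness. Our splitting morphism is his. Writing it as a coboundary reduces the
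verification to one line. The prototype is M.~Kontsevich's use of linear
contractible summands to prove the homotopy invariance of deformation functors
\cite[Sec.~4]{Kontsevich}.

\item Strictification of fibrations, and the underlying space of the pullback, go
back to B.~Vallette \cite{Vallette}. They were adapted to the filtered setting in
\cite{Rogers}. S.~Jiang \cite[Sec.~4.1]{Jiang} strictifies by inverting a single
coalgebra morphism, as we do.

\item The radial contraction of a simplex underlies the Poincar\'e homotopies in
\cite{Getzler09}. There too a horn is filled in a simplicial vector space, after
which the Maurer--Cartan equation is solved by iteration. Our use of the
contraction imitates the topological argument that a Hurewicz fibration has the
lifting property for strong deformation retracts \cite{Strom}.

\item D.~Calaque, R.~Campos and J.~Nuiten \cite[Sec.~6.2]{CCN} recover the
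homotopical properties of $\sMC$ from their theory of algebras over complete
operads. For strict morphisms see also S.~Yalin \cite{Yalin}, and for dg Lie
algebras see A.~Berglund \cite{Berglund}.
\end{itemize}

\section{Conventions}\label{sec:conv}

Differentials have degree $1$, signs follow the Koszul rule, and limits of graded
vector spaces are taken degreewise. We use shifted $L_\infty$-algebras, whose
brackets are symmetric of degree $1$. Suspension identifies them with the usual
ones, and we keep the notation $\cLie$.

The polynomial forms on the $n$-simplex are
\[
\Om_n=\kk[t_0,\dots,t_n,dt_0,\dots,dt_n]\big/\bigl(\textstyle\sum t_i-1,\ \sum dt_i\bigr).
\]
A monotone map $\theta\colon[m]\to[n]$ acts by
$\theta^*t_i=\sum_{\theta(j)=i}t_j$. We write $\Om_1=\kk[z,dz]$ with $z=t_1$, and
$\ev_0,\ev_1\colon\Om_1\to\kk$ for evaluation at $z=0,1$.

The category $\Kan$ of Kan complexes has its usual structure of a category of
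fibrant objects, given by Kan fibrations and weak homotopy equivalences. Between
Kan complexes, the latter are homotopy equivalences. By Moore's theorem, the
simplicial set underlying a simplicial abelian group is a Kan complex
\cite[Lemma~I.3.4]{GJ}.

\section{Categories of fibrant objects}\label{sec:cfo}

\begin{definition}[\cite{Brown}]\label{def:cfo}
Consider a category with finite products and two classes of morphisms, the weak
equivalences and the fibrations. Members of both classes are called
\df{acyclic fibrations}. This is a \df{category of fibrant objects} if:
\begin{enumerate}[nosep]
\item isomorphisms are acyclic fibrations;
\item weak equivalences have the two-out-of-three property;
\item fibrations are closed under composition;
\item fibrations can be pulled back along any morphism, and the result is a
fibration;
\item a pullback of an acyclic fibration is acyclic;
\item each $X$ has a \df{path object}, that is, a factorization of its diagonal
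into a weak equivalence $s\colon X\to X^I$ and a fibration
$(d_0,d_1)\colon X^I\to X\times X$;
\item every morphism to the terminal object is a fibration.
\end{enumerate}
A functor between two such categories is \df{exact} if it preserves the terminal
object, fibrations, acyclic fibrations, and pullbacks along fibrations.
\end{definition}

A \df{homotopy} $f\simeq g$ between morphisms $f,g\colon X\to Y$ is a morphism
$H\colon X\to Y^I$ with $d_0H=f$ and $d_1H=g$.

\begin{lemma}[Factorization lemma {\cite[Sec.~1]{Brown}}]\label{lem:brown}
Every morphism $f$ in a category of fibrant objects can be written as $f=pj$,
where $p$ is a fibration and $j$ is a section of an acyclic fibration $q$.
\end{lemma}

Here $j$ is a weak equivalence, and $p$ is acyclic when $f$ is a weak equivalence.
By two-out-of-three, it follows that an exact functor preserves weak equivalences.

\section{Complete cochain complexes}\label{sec:linear}

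A \df{complete space} is a graded vector space $V$ with a filtration
$V=\cF_1V\supseteq\cF_2V\supseteq\cdots$ such that $V=\varprojlim V/\cF_nV$. A
linear map is \df{filtered} if it maps $\cF_n$ into $\cF_n$ for all $n$. The
kernel of a filtered map between complete spaces is closed, so it is complete in
the induced filtration. A \df{complete complex} is a complete space with a
filtered differential $d$. We call it \df{contractible} if $dh+hd=\id$ for some
filtered map $h$ of degree $-1$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Let $f\colon V\to W$ be a homogeneous linear map of complete spaces with
$f(\cF_nV)=\cF_nW$ for all $n$. Then $f$ has a filtered linear section.
\item A complete complex $K$ is contractible if and only if every $\cF_nK$ is
acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose graded complements $\cF_nW=W_n\oplus\cF_{n+1}W$ and linear lifts
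$\sigma_n\colon W_n\to\cF_nV$. Each homogeneous $w\in W$ is uniquely a convergent
sum $\sum w_n$ with $w_n\in W_n$. Put $\sigma(w)=\sum\sigma_n(w_n)$.

(2) Suppose that every $\cF_nK$ is acyclic. By (1), the map $d\colon K\to\ker d$
has a filtered section $\sigma$. The map $\id-\sigma d$ takes values in $\ker d$,
so we can put $h=\sigma(\id-\sigma d)$. Then $dh=\id-\sigma d$ and $hd=\sigma d$.
The converse is clear.
\end{proof}

For a graded vector space $A$, let $V\ct A=\varprojlim\,(V/\cF_nV)\otimes A$. This
is a complete space whose $n$th quotient is $(V/\cF_nV)\otimes A$. The
construction is an additive functor of each variable, and
$(V\ct A)\ct B=V\ct(A\otimes B)$. If $V$ and $A$ are complexes, a contraction of
either one induces a contraction of $V\ct A$.

Let $J=\ker\ev_0\subset\Om_1$. It is contracted by integration from $0$ to $z$,
and $\Om_1=\kk\oplus J$ as complexes. So for every complete complex $V$,
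\begin{equation}\label{eq:J}
V\ct\Om_1=V\times(V\ct J),\qquad V\ct J\ \text{is contractible},
\end{equation}
and $\ev_0$ is the projection to the first factor.

\section{Complete shifted $L_\infty$-algebras}\label{sec:Linf}

\subsection{Formal maps}

Let $\Sb(V)=\bigoplus_{m\geq1}S^m(V)$ be the cofree conilpotent cocommutative
coalgebra on $V$, with projection $\pr\colon\Sb(V)\to V$. For a coalgebra morphism
or coderivation $F$, write $F^1=\pr\circ F$. We use the standard consequences of
cofreeness (see, e.g., \cite[Sec.~4]{Kontsevich}). The assignment $F\mapsto F^1$
is a bijection from coalgebra morphisms $\Sb(V)\to\Sb(W)$ to degree $0$ linear
maps $\Sb(V)\to W$. It is also a bijection from degree $1$ coderivations of
$\Sb(V)$ to degree $1$ linear maps $\Sb(V)\to V$. For a coalgebra morphism $F$ and
degree $1$ coderivations $Q_V$ and $Q_W$,
\begin{equation}\label{eq:cofree}
FQ_V=Q_WF\iff F^1Q_V=Q_W^1F,\qquad\qquad Q_VQ_V=0\iff Q_V^1Q_V=0 .
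\end{equation}

If $V$ is a complete space, let $\cF_n\Sb(V)$ be spanned by the words
$v_1\cdots v_m$ with $v_j\in\cF_{i_j}V$ and $\sum i_j\geq n$. A coalgebra morphism
or coderivation $F$ is filtered exactly when $F^1$ is.

A \df{formal map} $F\colon V\to W$ between complete spaces is a filtered coalgebra
morphism $\Sb(V)\to\Sb(W)$. Its \df{tangent map} is $\tan F=F^1|_V$. We regard a
filtered linear map $f$ of degree $0$ as the formal map with $F^1=f\circ\pr$. In
the category of formal maps, $V\times W$ is the product of $V$ and $W$, with
$(F,G)^1=(F^1,G^1)$.

The next lemma is the formal inverse function theorem, in the form we need.

\begin{lemma}\label{lem:ift}
Let $\Phi\colon V\to W$ be a formal map whose tangent map $\varphi$ satisfies
$\varphi(\cF_nV)=\cF_nW$ for all $n$, and let $K=\ker\varphi$.
\begin{enumerate}[nosep]
\item There is a filtered linear retraction $\pi\colon V\to K$.
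\item If $\Psi\colon V\to K$ is any formal map whose tangent map $\psi$ is the
identity on $K$, then $(\Phi,\Psi)\colon V\to W\times K$ is an invertible formal
map.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a filtered section of $\varphi$ (Lemma~\ref{lem:linear}), and put
$\pi=\id-\sigma\varphi$. The linear map $(\varphi,\psi)$ has the filtered inverse
$(w,y)\mapsto\sigma w+y-\psi\sigma w$. Composing $(\Phi,\Psi)$ with this inverse
gives a formal map $F\colon V\to V$ with $\tan F=\id$. The operator $T=\id-F$ on
$\Sb(V)$ is filtered and lowers word length. So $\sum_{i\geq0}T^i$ is a finite sum
on each word, and is a filtered inverse of $F$. The inverse of a bijective
coalgebra morphism is again a coalgebra morphism.
\end{proof}

\subsection{Algebras and their morphisms}

An object of $\cLie$, or \df{algebra} for short, is a complete space $L$ with a
filtered degree $1$ coderivation $Q_L$ of $\Sb(L)$ such that $Q_LQ_L=0$. It is a
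complete complex with differential $d=Q^1_L|_L$. A \df{morphism}
$\Phi\colon L\to M$ is a formal map with $\Phi Q_L=Q_M\Phi$. Every complete
complex $K$ is an \df{abelian} algebra, with $Q_K^1=d\circ\pr$.

If $\Phi$ is a fibration and $K=\ker\tan\Phi$, then the sequences
$0\to\cF_nK\to\cF_nL\to\cF_nM\to0$ are exact. Lemma~\ref{lem:linear}(2) therefore
gives:
\begin{equation}\label{eq:acyclic}
\text{a fibration $\Phi$ is acyclic if and only if the complex $\ker\tan\Phi$ is contractible.}
\end{equation}

\subsection{The simplicial Maurer--Cartan functor}

We recall the construction; see \cite{DR15,DR17}. Let $(A,\delta)$ be a unital
commutative dg algebra. A filtered linear map $f\colon\Sb(V)\to W$ extends
$A$-multilinearly to a map $f_A\colon\Sb(V\ct A)\to W\ct A$. It defines a
convergent power series
\[
f_*(a)=\sum_{m\geq1}\frac1{m!}\,f_A(a^m),\qquad a\in(V\ct A)^0 .
\]
For a formal map $F$ we write $F_*$ for $(F^1)_*$. Composition corresponds to
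substitution of power series: $(fF)_*=f_*\circ F_*$.

If $L$ is an algebra, then so is $L\ct A$. Its structure map is $(Q^1_L)_A$, with
$\delta=\id\otimes\delta$ added to the linear term. This is a functor of both $L$
and $A$, and maps of dg algebras induce linear morphisms. Put
\[
\curv(a)=\delta a+(Q_L^1)_*(a),\qquad
\MC(L\ct A)=\{a\in(L\ct A)^0\mid\curv(a)=0\}.
\]
A morphism $\Phi$ acts on these sets by $\Phi_*$, naturally in $A$. The functor
$\sMC$ is defined by $\sMC_n(L)=\MC(L\ct\Om_n)$. For an abelian algebra $K$ it
gives the simplicial vector space $Z^0(K\ct\Om_\bullet)$ of degree $0$ cocycles.

\section{Homotopy theory in $\cLie$}\label{sec:homotopy}

\subsection{$\cLie$ as a category of fibrant objects}\label{sec:cfo-proof}

\begin{proof}[Proof of Theorem \ref{thm:cfo}]
The zero algebra is terminal. Axioms 1, 2, 3 and 7 hold because $\tan$ is a
functor. Axioms 4 and 5 are Prop.~\ref{prop:pullback} below, and its case $M=0$
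provides products. Axiom 6 is Prop.~\ref{prop:path}.
\end{proof}

\subsubsection{Pullbacks (axioms 4 and 5)}

Let $\Phi\colon L\to M$ be a fibration and $K=\ker\tan\Phi$. By
Lemma~\ref{lem:ift}, the formal map $(\Phi,\pi)\colon L\to M\times K$ is
invertible. After transporting $Q_L$ along it, we may assume that
\begin{equation}\label{eq:normal}
L=M\times K\ \text{as a space},\qquad \Phi\ \text{is the projection},\qquad
Q_L^1=(Q_M^1\Phi,\ R),
\end{equation}
for some filtered map $R\colon\Sb(L)\to K$ of degree $1$. The first component of
$Q^1_L$ has this form because $\Phi$ is a morphism.

Given a morphism $\Theta\colon N\to M$, put $P=N\times K$. Let $p\colon P\to N$ be
the projection and let $G=\Theta\times\id_K$. The square
\begin{equation}\label{eq:square}
\begin{CD}
P @>G>> L\\
@VpVV @VV\Phi V\\
N @>\Theta>> M
\end{CD}
\end{equation}
is a pullback in the category of formal maps, since $\Phi$ is a product
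projection. Define a filtered coderivation $Q_P$ by
\begin{equation}\label{eq:QP}
Q_P^1=(Q_N^1\,p,\ RG).
\end{equation}

\begin{proposition}\label{prop:pullback}
The pair $(P,Q_P)$ is an algebra, and \eqref{eq:square} is a pullback in $\cLie$.
The morphism $p$ is a fibration, and is acyclic if $\Phi$ is.
\end{proposition}

\begin{proof}
Let $X$ be a complete space with a degree $1$ coderivation $Q_X$ of $\Sb(X)$, and
let $F=(F_N,F_K)\colon X\to P$ be a formal map. We claim that $F$ commutes with
the coderivations if and only if $pF$ and $GF$ do. By \eqref{eq:cofree} and
\eqref{eq:QP}, $F$ commutes with them if and only if $pF=F_N$ does and
\[
F_K^1Q_X=RGF .
\]
By \eqref{eq:cofree} and \eqref{eq:normal}, $GF=(\Theta F_N,F_K)$ commutes with
them if and only if $\Theta F_N$ does and the same equation holds. Since $\Theta$
is a morphism, the claim follows.

Taking $F=\id_P$ shows that $p$ and $G$ commute with the coderivations. Hence
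\[
Q_P^1Q_P=(Q_N^1Q_N\,p,\ RQ_LG)=0,
\]
because $RQ_L$ is a component of $Q_L^1Q_L$. So $P$ is an algebra, and the claim
gives the universal property in $\cLie$. Finally, $p$ is clearly a fibration. Both
$\ker\tan p$ and $\ker\tan\Phi$ are the space $K$ with differential $R|_K$, so
\eqref{eq:acyclic} proves the last assertion.
\end{proof}

\subsubsection{Path objects (axiom 6)}

\begin{proposition}\label{prop:path}
The algebra $L^I=L\ct\Om_1$, with the morphisms $s,d_0,d_1$ induced by the unit of
$\Om_1$ and by $\ev_0,\ev_1$, is a functorial path object.
\end{proposition}

\begin{proof}
The morphism $s$ is a weak equivalence by \eqref{eq:J}. The morphism $(d_0,d_1)$
has the filtered linear section $(x,y)\mapsto x\otimes(1-z)+y\otimes z$, so it is
a fibration. The composite is the diagonal, and all the maps are natural in $L$.
\end{proof}

\subsection{Acyclic fibrations are product projections}

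\begin{proposition}\label{prop:split}
Let $\Phi\colon L\to M$ be an acyclic fibration, and regard the contractible
complex $K=\ker\tan\Phi$ as an abelian algebra. There is a morphism
$\Psi\colon L\to K$ such that $(\Phi,\Psi)\colon L\to M\times K$ is an isomorphism
in $\cLie$.
\end{proposition}

\begin{proof}
Compose the retraction $\pi$ of Lemma~\ref{lem:ift} with a contraction of $K$, to
obtain a filtered map $h\colon L\to K$ of degree $-1$. Define a formal map
$\Psi\colon L\to K$ by
\begin{equation}\label{eq:coboundary}
\Psi^1=d\,h\,\pr+h\,Q_L^1 .
\end{equation}
This is the coboundary of $h\circ\pr$ in the complex $\mathrm{Hom}(\Sb(L),K)$, so
it is a cocycle: $d\Psi^1=dhQ_L^1=\Psi^1Q_L$. By \eqref{eq:cofree}, $\Psi$ is a
morphism to the abelian algebra $K$. Its tangent map $dh+hd$ is the identity on
$K$. So the morphism $(\Phi,\Psi)$ is invertible by Lemma~\ref{lem:ift}.
\end{proof}

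\subsection{Homotopy inverses}\label{sec:whitehead}

By Prop.~\ref{prop:split}, every acyclic fibration has a section, namely
$(\id,0)\colon M\to M\times K$. Theorem~\ref{thm:whitehead} is a formal
consequence of this.

\begin{lemma}\label{lem:homotopic}
Let $r\colon P\to B$ be an acyclic fibration, and let $f,g\colon X\to P$ satisfy
$rf=rg$. For every $u\colon P\to Z$ and every path object $Z^I$, there is a
homotopy $X\to Z^I$ from $uf$ to $ug$.
\end{lemma}

\begin{proof}
Let $E=P\times_BP$. The diagonal $\Delta\colon P\to E$ is a section of the acyclic
fibration $\pr_1$, so it is a weak equivalence. Let $W\to E$ be the pullback of
$Z^I\to Z\times Z$ along $(u\,\pr_1,u\,\pr_2)$. Factor $(\Delta,su)\colon P\to W$
into a weak equivalence $P\to W'$ and a fibration $W'\to W$. The fibration
$W'\to E$ is acyclic by two-out-of-three, so it has a section. The homotopy is the
composite $X\xrightarrow{(f,g)}E\to W'\to W\to Z^I$.
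\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whitehead}]
Write $\Phi=pj$ with $qj=\id_L$, as in Lemma~\ref{lem:brown}. Both $p$ and $q$ are
acyclic fibrations. Let $\sigma$ be a section of $p$, and let $\Psi$ be the weak
equivalence $q\sigma$. Lemma~\ref{lem:homotopic} with
$(r,u,f,g)=(p,q,\sigma\Phi,j)$ gives $\Psi\Phi\simeq\id_L$. With
$(r,u,f,g)=(q,p,jq\sigma,\sigma)$ it gives $\Phi\Psi\simeq\id_M$.
\end{proof}

\section{The functor $\sMC\colon\cLie\to\Kan$}\label{sec:MC}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Clearly $\sMC(0)$ is a point. Propositions \ref{prop:MCpb}, \ref{prop:MCacyclic}
and \ref{prop:MCfib} below show that $\sMC$ preserves pullbacks along fibrations,
acyclic fibrations, and fibrations. The last of these, applied to $L\to0$, shows
that $\sMC(L)$ is a Kan complex. Thus $\sMC$ is exact, and it preserves weak
equivalences by Lemma~\ref{lem:brown}.
\end{proof}

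\subsection{$\sMC$ preserves pullbacks along fibrations}

\begin{proposition}\label{prop:MCpb}
The functor $\sMC$ takes \eqref{eq:square} to a pullback of simplicial sets.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, an $n$-simplex of $\sMC(L)$ is a pair $(m,y)$, with
$m\in\sMC_n(M)$ and $y\in(K\ct\Om_n)^0$, such that $\delta y+R_*(m,y)=0$. By
\eqref{eq:QP}, an $n$-simplex of $\sMC(P)$ is a pair $(x,y)$, with
$x\in\sMC_n(N)$ and $y\in(K\ct\Om_n)^0$, such that
$\delta y+R_*(\Theta_*x,y)=0$. The latter is the same as a simplex $x$ of
$\sMC(N)$ together with a simplex of $\sMC(L)$ lying over $\Theta_*x$.
\end{proof}

\subsection{$\sMC$ preserves acyclic fibrations}

\begin{proposition}\label{prop:MCacyclic}
If $\Phi\colon L\to M$ is an acyclic fibration, then $\sMC(\Phi)$ is isomorphic to
the projection $\sMC(M)\times V\to\sMC(M)$ for a contractible simplicial vector
space $V$. In particular, it is a Kan fibration and a homotopy equivalence.
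\end{proposition}

\begin{proof}
Propositions \ref{prop:split} and \ref{prop:MCpb} give the product decomposition,
with $V=Z^0(K\ct\Om_\bullet)$. By Moore's theorem $V$ is a Kan complex, so the
projection is a Kan fibration.

Let $D$ be the total differential of $K\ct\Om_\bullet$, and let $h$ be induced by
a contraction of $K$, so that $Dh+hD=\id$. For $x\in V_n$ and an $n$-simplex
$\theta\colon[n]\to[1]$ of $\Delta^1$, put
\[
H(x,\theta)=D\bigl(\theta^*(z)\cdot hx\bigr)\in V_n .
\]
The maps $D$ and $h$ and the multiplication commute with simplicial operators, so
$H\colon V\times\Delta^1\to V$ is a simplicial map. We have $H(x,0)=0$ and
$H(x,1)=Dhx=x$. Hence $V$ is contractible.
\end{proof}

\subsection{$\sMC$ preserves fibrations}

\begin{lemma}[Path lifting]\label{lem:pathlift}
Let $\Phi\colon L\to M$ be a fibration, and let $M^I\times_ML$ be its pullback
along $d_0\colon M^I\to M$. Then
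\[
\rho=(\Phi^I,d_0)\colon L^I\longrightarrow M^I\times_ML
\]
is an acyclic fibration.
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:normal}, the source is the space
$M^I\times(K\ct\Om_1)$, the target is $M^I\times K$, and $\rho$ is the linear map
$\id\times\ev_0$. By \eqref{eq:J}, it is a fibration whose kernel is the
contractible complex $K\ct J$. Now apply \eqref{eq:acyclic}.
\end{proof}

\begin{proposition}\label{prop:MCfib}
If $\Phi\colon L\to M$ is a fibration, then $\sMC(\Phi)$ is a Kan fibration.
\end{proposition}

\begin{proof}
Write $f\colon X\to Y$ for $\sMC(\Phi)$ and $f'\colon X'\to Y'$ for
$\sMC(\Phi^I)$. Let $e_0,e_1$ denote the maps $X'\to X$ and $Y'\to Y$ induced by
$d_0,d_1$. By Lemma~\ref{lem:pathlift} and Propositions \ref{prop:MCpb} and
\ref{prop:MCacyclic},
\begin{equation}\label{eq:lift}
(f',e_0)\colon X'\longrightarrow Y'\times_YX\quad\text{is a Kan fibration.}
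\end{equation}

The radial contraction of the $m$-simplex to its vertex $v$ is the map of dg
algebras
\[
c_v\colon\Om_m\to\Om_1\otimes\Om_m,\qquad
c_v(t_i)=\begin{cases} z\,t_i+(1-z), & i=v,\\ z\,t_i, & i\neq v.\end{cases}
\]
Since $X'_m=\MC\bigl(L\ct(\Om_1\otimes\Om_m)\bigr)$, it induces a function
$c_v\colon X_m\to X'_m$, and likewise for $Y$. We have $f'c_v=c_vf$ by naturality.
The following properties are checked on the generators $t_i$:
\begin{enumerate}[label=(\roman*),nosep]
\item $e_1c_v(x)=x$;
\item $e_0c_v(x)$ is the constant $m$-simplex at the $v$th vertex of $x$;
\item $\theta^*c_{\theta(w)}=c_w\theta^*$ for all $\theta\colon[l]\to[m]$ and
$w\in[l]$.
\end{enumerate}
By (iii), contraction to a vertex commutes with restriction to any face that
contains this vertex.

Now let $n\geq1$. Suppose given a horn $\alpha\colon\Lambda^n_k\to X$, with faces
$\alpha_j\in X_{n-1}$ for $j\neq k$, and a simplex $\beta\in Y_n$ with
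$\partial_j\beta=f\alpha_j$ for $j\neq k$. The faces of $\Lambda^n_k$ and their
intersections all contain the vertex $k$ of $\Delta^n$. Write $c$ for contraction
to this vertex, on $\Delta^n$ and on each of these faces. By (iii), the simplices
$c\alpha_j$ form a horn in $X'$.

Let $\mu\in X_n$ be the constant simplex at the vertex $\alpha(k)$. By (ii),
$e_0c\beta=f\mu$, so $(c\beta,\mu)$ is an $n$-simplex of $Y'\times_YX$. By (ii)
and (iii),
\[
\partial_j(c\beta,\mu)=(cf\alpha_j,\ \partial_j\mu)=(f',e_0)(c\alpha_j)
\qquad\text{for } j\neq k .
\]
Therefore \eqref{eq:lift} provides $\gamma\in X'_n$ with $f'\gamma=c\beta$ and
$\partial_j\gamma=c\alpha_j$ for $j\neq k$. By (i), the simplex $e_1\gamma\in X_n$
fills $\alpha$ and lies over $\beta$.
\end{proof}

\end{document}
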